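# SQG sharp fronts do not splash, however many branches meet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gancedo and Strain proved that two isolated branches of a regular SQG sharp front cannot touch in finite time. Simultaneous contacts of three or more branches have been excluded only for the milder generalized SQG equations with $\alpha\le1/4$, by Jeon and Zlatoš. We exclude all contacts for two-valued sharp fronts of the SQG equation itself ($\alpha=1/2$), as long as the fronts stay bounded in $C^5$. We also exclude all contacts for sufficiently regular patches of arbitrary strengths, for every $\alpha<1/2$.

## 1. Introduction

### Setting

Let $0<\alpha\le 1/2$, $K(X)=|X|^{-2\alpha}$ and $(a,b)^\perp=(-b,a)$. Consider on $\mathbb R^2$
$$\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\psi,\qquad \psi=K*\theta .$$
The case $\alpha=1/2$ is the SQG equation. The usual constant in the kernel has been absorbed into $\theta$.

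A *patch solution* on $[0,T)$, $T<\infty$, is a finite sum $\theta=\sum_i\theta_i\mathbf 1_{\Omega_i(t)}$ with $\theta_i\ne0$. The domains $\Omega_i(t)$ may be nested. They are enclosed by pairwise disjoint simple closed curves, whose union we call $\Gamma(t)$. These curves have regular counterclockwise parametrizations with $\gamma_i,\partial_\xi\gamma_i\in C^1(\mathbb R/\mathbb Z\times[0,T))$, and they move with the normal component of $u$:
$$\partial_t\gamma_i\cdot(\partial_\xi\gamma_i)^\perp=\partial_\xi[\psi(\gamma_i,t)].\tag{1}$$
Let $\mathbf t$ be the unit tangent. Regularizing $K$ and using Green's formula shows that (1) prescribes the normal velocity
$$v(P)=\sum_i\theta_i\int_{\partial\Omega_i}\frac{\mathbf t(P)\cdot\mathbf t(P')^\perp}{|P-P'|^{2\alpha}}\,ds(P').\tag{2}$$
For $\alpha=1/2$ this is the normal component of the contour equation in [GS].

For an integer $k\ge2$ we use the following hypothesis. It contains no arc-chord or separation bound.

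**(H$_k$)** The curves are $C^k$. Their lengths, their curvatures, and the first $k-2$ arclength derivatives of their curvatures are bounded uniformly on $[0,T)$.

Under (H$_2$) the curves converge to immersed closed curves as $t\to T$ (Lemma 4). A *contact point of multiplicity $N$* is a point with $N\ge2$ preimages under the limit curves. A *splash* occurs if there is a contact point; this includes contact along arcs. Absence of a splash is equivalent to uniform arc-chord and separation bounds on $[0,T)$.

### Previous results

* Gancedo and Strain [GS] excluded the contact of two branches of an SQG front with bounded curvature. They assume that no third branch is nearby and that the arc-chord condition holds elsewhere. Their lower bound on the distance is double exponential.
* Kiselev and Luo [KL], and independently Jeon and Zlatoš [JZ], improved this to an exponential bound and extended it to $0<\alpha<1$. These results still assume that only two branches meet.
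* For $\alpha\le1/4$, Jeon and Zlatoš [JZ, Theorem 1.3] excluded contacts of any number of branches under a $C^{1,2\alpha/(1-2\alpha)}$ bound.

Jeon and Zlatoš explain that higher regularity does not extend their method. They write that "a different (dynamical) approach will be needed for $\alpha>\frac14$ (if the result extends to this range at all)". To my knowledge this range, which contains SQG, has remained open.

### New results

**Theorem 1 (SQG sharp fronts).** *Let $\alpha=1/2$, and let $\theta$ be a patch solution taking only two values, with any finite number of boundary curves.*

*(a) Under* (H$_2$)*, there is no contact point of even multiplicity.*

*(b) Under* (H$_5$)*, there is no contact point at all.*

Part (b) removes all geometric assumptions from the SQG no-splash theorem of [GS]. It also gives a continuation criterion without an arc-chord condition. By [G], every simple closed regular $H^k$ curve, $k\ge3$, is the initial datum of a local $H^k$ SQG patch solution. Hence a single patch whose constant-speed parametrization stays bounded in $H^6$ on $[0,T)$ continues past $T$.

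Theorem 1 is a special case of a result for arbitrary strengths. Shortly before time $T$, the $N$ branches near a contact point separate $N+1$ consecutive regions, on which $\theta$ takes values $c_0,\dots,c_N$. Call the point *mixed* if
$$c_0=c_N\quad\text{and}\quad \min_jc_j<c_0<\max_jc_j .$$
Let $q$ be $\max\theta-\min\theta$ divided by the least distance between two distinct values of $\theta$. This number does not depend on time.

**Theorem 2.** *Let $\alpha=1/2$, with arbitrary strengths.*

*(a) Under* (H$_2$)*, every contact point with $c_0=c_N$ is mixed.*

*(b) Under* (H$_k$) *with $k\ge4q+1$, if there is a contact point, then there is a mixed one.*

If $\theta$ takes two values, then $q=1$, no point is mixed, and $c_0=c_N$ exactly when $N$ is even. So Theorem 2 implies Theorem 1.

**Theorem 3.** *Let $0<\alpha<1/2$ and $k=2\lceil 1/(1-2\alpha)\rceil+5$. A patch solution with arbitrary strengths that satisfies* (H$_k$) *has no contact point.*

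Theorem 3 is new for $1/4<\alpha<1/2$.

The results are qualitative: no separation rate is claimed. Theorem 1(b) needs more derivatives than the two-branch results. I do not exclude mixed points for SQG with three or more temperatures, and I do not treat the Muskat problem.

### Method

The earlier proofs estimate the relative velocity of two closest points. We instead study the total thickness of the collapsing layers, using the stream function as an area flux, as in Córdoba and Fefferman [CF].

If $c_0=c_N$, we use the symmetrization of Delort [D] and Schochet [S] to show that the layers cannot expel themselves. If $c_0\ne c_N$, they move with logarithmically large speed. A Hopf–Lax type argument, together with the scaling–Galilean symmetry noted by Hunter and Shu [HS], then forces the contact to spread along a whole closed curve. This contradicts conservation of area.

For $\alpha<1/2$ we use a monodromy argument. It is made uniform by Hilbert's basis theorem, in the spirit of the Bernstein inequalities of [RY].

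## 2. Geometry near a contact point

We assume (H$_2$) throughout. Constants $C$ may depend on the solution and the chosen neighborhood, but not on $t$. Differential equations with continuous right-hand sides are solved by Peano's theorem; uniqueness is never needed.

**Lemma 4.** *For $P,P'\in\Gamma(t)$,*
$$|\mathbf t(P)\cdot\mathbf t(P')^\perp|\le C|P-P'|^{1/2}.\tag{3}$$
*The normal velocity is bounded, and suitable constant-speed parametrizations are uniformly Lipschitz in $t$. Under* (H$_k$) *they converge in $C^{k-1}$, as $t\to T$, to $C^{k-1,1}$ immersions.*

*Proof.* Estimate (3) is as in [JZ, Lemma 2.2]. Let $d=|P-P'|$ be small, and take $P=0$, $\mathbf t(P)=(1,0)$. The arc through $P$ is a graph $y=f(x)$ with $|f'(x)|\le C|x|$. Parametrize the arc through $P'$ by arclength $|s|\le\sqrt d$. On it, $y-f(x)$ is $O(d)$ at $s=0$ and has derivative $\mathbf t_2(P')+O(\sqrt d)$. If $|\mathbf t_2(P')|/\sqrt d$ were large, the arcs would cross transversally. This proves (3).

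The set $\Gamma(t)$ is a union of a bounded number of uniformly Lipschitz graphs. So (2) and (3) give $|v|\le C$.

Parametrize a curve with constant speed $L(t)$. The curvature bound gives $L\ge1/C$. Write $\partial_t\gamma=v\,\mathbf t^\perp+\tilde v\,\mathbf t$. After a time-dependent shift of $\xi$, we have $\int\tilde v\,d\xi=0$. If $\chi$ is the curvature, then $L'=\partial_\xi\tilde v-L\chi v$. Integrating in $\xi$ bounds $L'$, and hence $\partial_\xi\tilde v$ and $\tilde v$. Thus $|\partial_t\gamma|\le C$. The last claim follows from Arzelà–Ascoli. ∎

Fix a contact point. Its multiplicity $N$ is finite, and by (3) all its branches have the same tangent line. Translate and rotate so that the point is the origin and this line is horizontal.

By Lemma 4 there are $R>0$ and $t_0<T$ such that, for $t_0\le t<T$, the part of $\Gamma(t)$ in $Q=[-R,R]^2$ consists of $N$ graphs
$$f_1(x,t)<\dots<f_N(x,t),\qquad |x|\le R,$$
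with $|f_j|\le R/4$, $|\partial_xf_j|\le1$ and $|\partial_tf_j|\le C$. Under (H$_k$) the $f_j$ are bounded in $C^k$ and continuous up to $t=T$ in $C^{k-1}$. Also $f_j(0,T)=\partial_xf_j(0,T)=0$.

Number the values $c_0,\dots,c_N$ from bottom to top, and put
$$\sigma_j=c_j-c_{j-1}\ne0,\qquad \Sigma=c_N-c_0,$$
$$D=f_N-f_1,\qquad G=\psi(x,f_N,t)-\psi(x,f_1,t).$$
Equation (1) gives
$$\partial_tf_j=\partial_x[\psi(x,f_j,t)],\qquad D_t=G_x.\tag{4}$$
Inside $Q$ we have $\partial_y\theta=\sum_j\sigma_j\delta(y-f_j)$. Hence, near the origin and off $\Gamma(t)$,
$$\partial_y\psi=S+\sum_j\sigma_jI_j,\qquad I_j(x,y,t)=\int_{-R}^R\frac{dx'}{\big((x-x')^2+(y-f_j(x',t))^2\big)^{\alpha}}.\tag{5}$$
Here $S$ is the contribution of $\Gamma(t)\setminus Q$. It is uniformly smooth in space near the origin, and continuous up to $t=T$.

## 3. SQG contacts with $\Sigma=0$: proof of Theorem 2(a)

Let $\alpha=1/2$. Suppose that $c_0=c_N$ and that the point is not mixed. Then $\omega=(\theta-c_0)\mathbf 1_Q$ has one sign. With $h_j=f_{j+1}-f_j$, put
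$$M(x,t)=\int|\omega(x,y,t)|\,dy=\pm\sum_{j=1}^{N-1}(c_j-c_0)h_j .$$
Since $c_1\ne c_0$, we have $M>0$ for $t<T$, while $M(0,T)=D(0,T)=0$. Call $(p,t)$ *$w$-thin* if
$$D(p,t)\le w\quad\text{and}\quad M(p,t)\le w^2 .$$

**Lemma 5.** *There are $A>1$ and $c,w_0,C_1>0$ with the following property. Let $(p_1,t_1)$ be $w$-thin, with $w\le w_0$, $|p_1|\le R/4$ and $t_1<T$. Suppose that $t_2=t_1-c/|\log w|\ge t_0$. Then there is an $Aw$-thin point $(p_2,t_2)$ with $|p_2-p_1|\le C_1(t_1-t_2)$.*

*Proof.* Let $\phi\ge0$ be smooth, even, supported in $[-1,1]$, and of integral $1$. Set $\phi_w=w^{-1}\phi(\cdot/w)$. For $g=D$ or $g=M$ and $|p|\le R/2$,
$$|\phi_w*g(p)-g(p)|\le C_0w^2,\qquad g(x)\le2g(p)+C|x-p|^2\quad(|x|\le R).\tag{6}$$
The second bound follows from $g\ge0$ and $g(p+h)+g(p-h)\le2g(p)+Ch^2$. Fix $A=3+2C_0$.

Put $\omega_p=\omega\mathbf 1_{\{|x-p|<2w\}}$, $\psi_p^{\rm n}=K*\omega_p$ and $\psi_p^{\rm f}=\psi-\psi^{\rm n}_p$. Solve backward in time
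$$\dot p=-\partial_y\psi^{\rm f}_p(p,f_1(p,t),t),\qquad p(t_1)=p_1 .$$
We make the following estimates for as long as $|p(t)|\le R/2$ and $(p(t),t)$ is $Aw$-thin. By (6), $M(x)\le C(w^2+|x-p|^2)$, and $D(x)\le Cw$ for $|x-p|\le w$.

*Far field.* The function $\theta-\omega$ is constant on $Q$, so its potential is uniformly smooth on $\frac34Q$. For $|x-p|\le w$, $|y|\le R/2$ and $i=1,2$, it follows that
$$|\nabla^i\psi^{\rm f}_p|\le C+C\int_{|x'-p|\ge2w,\ |x'|\le R}\frac{M(x')\,dx'}{|x'-p|^{1+i}} .$$
Thus $|\dot p|\le C_1$ and $|\nabla^2\psi^{\rm f}_p|\le C|\log w|$.

Write $[F]_j=F(x,f_{j+1})-F(x,f_j)$. Every point of the layers with $|x-p|\le w$ lies within $Cw$ of $(p,f_1(p,t))$. Therefore
$$\big|[\psi_p^{\rm f}]_j+\dot p\,h_j\big|\le Ch_j\,w|\log w|\qquad(|x-p|\le w).\tag{7}$$

*Near field.* Separating the disc of radius $w^2$ about $X=(x,y)$ gives
$$K*|\omega_p|(X)\le Cw^2+C\int_{|x'-p|<2w}\frac{M(x')\,dx'}{w^2+|x-x'|}\le Cw^2|\log w|.\tag{8}$$

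*Evolution of the averages.* By (4),
$$\frac d{dt}(\phi_w*h_j)(p)=-\int\big([\psi_p^{\rm f}]_j+\dot p\,h_j+[\psi^{\rm n}_p]_j\big)\,\phi_w'(x-p)\,dx.\tag{9}$$
Sum over $j$ and use (7), (8) and $\|\phi_w'\|_{L^1}\le C/w$. This gives
$$\Big|\frac d{dt}(\phi_w*D)(p)\Big|\le Cw|\log w|.\tag{10}$$

Next sum (9) with weights $c_j-c_0$. By (7), the far terms contribute $O(w^2|\log w|)$. Let $K_\varepsilon=(|X|^2+\varepsilon^2)^{-1/2}$. Up to sign, the near terms contribute the limit as $\varepsilon\to0$ of
$$\iint\omega_p(X)\omega_p(X')\,\partial_yK_\varepsilon(X-X')\,\phi_w'(x-p)\,dX\,dX'.$$
Since $\partial_yK_\varepsilon$ is odd, we may replace $\phi_w'(x-p)$ by $\frac12(\phi_w'(x-p)-\phi_w'(x'-p))$. By (8), the absolute value of the integral is then at most
$$Cw^{-3}\int|\omega_p|\,(K*|\omega_p|)\le Cw^{-3}\cdot w^3\cdot w^2|\log w| .$$
Hence
$$\Big|\frac d{dt}(\phi_w*M)(p)\Big|\le Cw^2|\log w|.\tag{11}$$

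Choose $c$ small. Within time $c/|\log w|$, the bounds (6), (10) and (11) give
$$D(p)\le2w+2C_0w^2<Aw,\qquad M(p)\le(2+2C_0)w^2<(Aw)^2,\qquad |p|<R/2 .$$
By continuity, the estimates persist down to $t_2$. ∎

Fix $\delta>0$ with $T-3\delta\ge t_0$ and $2C_1\delta\le R/4$. Let $\varepsilon\le w_0$ satisfy $c/|\log\varepsilon|\le\delta$. Since the harmonic series diverges, we can choose $w=A^{-i}\varepsilon$ such that
$$\sum_{j=0}^i\frac c{|\log(A^jw)|}>\delta .$$
For some $t_1\in(T-\delta,T)$, the point $(0,t_1)$ is $w$-thin. Apply Lemma 5 with $w,Aw,A^2w,\dots$, and stop when the elapsed time first exceeds $\delta$. The elapsed time is then at most $2\delta$.

We obtain an $A\varepsilon$-thin point in the fixed compact set $[-R/4,R/4]\times[T-3\delta,T-\delta]$. But $M$ has a positive minimum on this set, and $\varepsilon$ is arbitrarily small. This contradiction proves Theorem 2(a). ∎

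## 4. Two one-dimensional lemmas

In this section $m(z,t)$ is $C^1$ on $[-R,R]\times[t_0,T)$. Both $m$ and $\rho=m_z$ extend continuously to $t=T$, with $m(0,T)=\rho(0,T)=0$. We assume that, for some $\kappa\ge0$,
$$\rho>0,\qquad|m_t-\rho\log\rho|\le\kappa\rho\qquad(t<T).\tag{12}$$
The first lemma excludes vanishing of low order, and the second deals with vanishing of high order.

**Lemma 6.** *There are no $a>0$ and integer $n\ge2$ such that $\rho(z,T)=az^n+o(|z|^n)$ and $\partial_z^n\rho(z,t)\to n!\,a$ as $(z,t)\to(0,T^-)$.*

*Proof.* Suppose there are. For small $r>0$ and $-1\le s\le0$, put
$$m^r(\xi,s)=r^{-n-1}m(r\xi-nrs\log r,\ T+rs),\qquad\rho^r=\partial_\xi m^r .$$
Then $\rho^r=r^{-n}\rho$ and $\partial_sm^r=r^{-n}(m_t-n\rho\log r)$. So $m^r$ satisfies (12) with the same $\kappa$.

Since $r\log r\to0$, Taylor's theorem gives, for $s<0$,
$$m^r(\xi,s)=\frac{a\,\xi^{n+1}}{n+1}+P^r(\xi,s)+E^r(\xi,s).\tag{13}$$
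Here $P^r$ is a polynomial in $\xi$ of degree at most $n$. As $r\to0$, both $E^r$ and $\partial_\xi E^r$ tend to $0$, uniformly for bounded $\xi$ and $s\in[-1,0)$.

Let $Y(s)=\max_{|\xi|\le1}|m^r(\xi,s)|$. For small $r$ we have $Y(0)\le a$. Whenever $s<0$ and $Y(s)\le a+1$, formula (13) bounds the coefficients of $P^r(\cdot,s)$ independently of $r$. It then bounds $\rho^r$ on $[-1,1]$, and (12) bounds $\partial_sm^r$ there. By continuity there is $s_0>0$, independent of $r$, such that $Y\le a+1$ on $[-s_0,0]$. So the coefficients of $P^r$ are uniformly bounded for $s\in[-s_0,0)$.

Fix a large $L$, and then take $r$ small. For $s\in[-s_0,0)$, (13) gives
$$\Big|m^r(L,s)-\frac{aL^{n+1}}{n+1}\Big|\le CL^n,\qquad\rho^r(L,s)\ge\frac a2L^n,$$
with $C$ independent of $L$. By (12), the second bound gives $\partial_sm^r(L,s)\ge\frac a2L^n\log L$. Integrating in $s$ contradicts the first bound when $L$ is large. ∎

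**Lemma 7.** *Let $\lambda=\frac43e^{2\kappa}$ and $3^k>\lambda^3$. If $\rho(z,T)=O(|z|^k)$, then $\rho(\cdot,T)$ vanishes on some interval $[-\delta,0]$ with $\delta>0$.*

*Proof.* Shrink the rectangle so that $\rho<e^{-1-\kappa}$ on it. Put $\Lambda=e^{2\kappa}$ and $\mu_t(r)=m(0,t)-m(-r,t)$. Suppose, for a contradiction, that $\mu_T(R)>0$.

Take $r$ small and $t<T$ close to $T$. Solve backward in time
$$\dot Z=-\log\rho(Z,\cdot)-1-\kappa>0,\qquad Z(t)=-r .$$
Stop at time $t-\tau$, when either $\tau=r/\log\lambda$ or $Z=-R$, whichever happens first. Put
$$z'=Z(t-\tau),\qquad \nu=m(z',t-\tau),\qquad B=\tau e^{-1-\kappa+z'/\tau}.$$
Along this curve, (12) gives $\frac d{dt}m\le-\rho=-e^{-1-\kappa-\dot Z}$. The mean of $\dot Z$ is $(-r-z')/\tau$. So Jensen's inequality gives
$$m(-r,t)\le\nu-Be^{r/\tau}.$$

For $|z|\le R$, consider the straight segment from $(z',t-\tau)$ to $(z,t)$, with velocity $V=(z-z')/\tau$. Along it,
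$$\frac d{dt}m\ge\rho(\log\rho-\kappa+V)\ge-e^{\kappa-1-V},$$
by minimizing over $\rho>0$. Thus $m(z,t)\ge\nu-\Lambda Be^{-z/\tau}$. Subtracting the two bounds gives
$$m(z,t)-m(-r,t)\ge B\big(e^{r/\tau}-\Lambda e^{-z/\tau}\big)\qquad(|z|\le R).\tag{14}$$

If $z'=-R$, then (14) with $z=-R$ gives $\mu_t(R)-\mu_t(r)\le\Lambda\tau\le Cr$. Since $\mu_t(r)\le r$, this is impossible for $r\le r_0$ and $t$ near $T$, where $r_0$ is a small fixed number.

For such $r$ and $t$ we therefore have $e^{r/\tau}=\lambda=4\Lambda/3$. Taking $z=0$ and $z=-3r$ in (14) gives
$$\mu_t(r)\ge\Lambda B/3,\qquad\mu_t(3r)-\mu_t(r)\le\Lambda B(\lambda^3-4/3).$$
Hence $\mu_t(3r)\le3\lambda^3\mu_t(r)$. Moreover $B\ge\tau e^{-1-\kappa-R/\tau}$, and this lower bound does not depend on $t$.

Letting $t\to T$, we obtain $\mu_T(r_0)>0$ and
$$\mu_T(3^{-j}r_0)\ge(3\lambda^3)^{-j}\mu_T(r_0)\qquad(j\ge0).$$
This contradicts $\mu_T(r)=O(r^{k+1})$, because $3^{k+1}>3\lambda^3$. ∎

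## 5. SQG contacts with $\Sigma\neq0$: proof of Theorem 2(b)

A rotation by $\pi$ changes the sign of $\Sigma$, so it suffices to consider $\Sigma>0$.

**Proposition 8.** *Let $\alpha=1/2$, and assume* (H$_k$) *with $k\ge4q+1$. If $\Sigma>0$, then $f_1(x,T)=\dots=f_N(x,T)$ for all small $x\ge0$.*

*Proof.* In Steps 1 and 2, $o(1)$ refers to the limit $(x,y,t)\to(0,0,T^-)$.

*Step 1: the flux.* Put $J_j=(1+(\partial_xf_j)^2)^{1/2}$. Fix $j$, and write $h=y-f_j(x,t)$, $a=\partial_xf_j(x,t)$ and $s=x'-x$. We compare the integrand of $I_j$ with
$$\big(s^2+(h-as)^2\big)^{-1/2}=\big(J_j^2(s-s_*)^2+h^2/J_j^2\big)^{-1/2},\qquad s_*=ah/J_j^2 .$$
The two square roots are at least $|s|$ and differ by at most $Cs^2$. So the difference of the integrands is bounded, and its integral has a limit by dominated convergence. The model integral equals
$$\frac1{J_j}\sum_\pm\operatorname{arsinh}\frac{J_j^2\,(R\pm(x+s_*))}{|h|}.$$
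Therefore
$$I_j=-\frac2{J_j}\log|y-f_j|+\text{const}+o(1).$$

Let $s_j=(f_j-f_1)/D\in[0,1]$ and $\eta(s)=-s\log s-(1-s)\log(1-s)$. Then
$$\int_{f_1}^{f_N}\log|y-f_j|\,dy=D\big(\log D-1-\eta(s_j)\big).$$
Put $J=J_1$. By (3), $|J_j-J|\,|\log D|\le C\sqrt D\,|\log D|=o(1)$. Also $J=1+o(1)$. Since $\psi$ is continuous, we may integrate (5) in $y$ across the curves. We obtain, with a constant $b_0$,
$$G=-\frac{2\Sigma D}{J}\big(\log D+b_0+b+o(1)\big),\qquad b=-\frac1\Sigma\sum_j\sigma_j\eta(s_j).\tag{15}$$

Let $\bar c=\frac12(\max\theta+\min\theta)$. Since $\eta(s_1)=\eta(s_N)=0$, summation by parts gives
$$b=\frac1\Sigma\sum_{j=1}^{N-1}(c_j-\bar c)\big(\eta(s_{j+1})-\eta(s_j)\big).$$
The total variation of $\eta$ is $2\log2$. Hence $|b|\le q\log2$, whatever the number of branches.

*Step 2: reduction to (12).* By (4), the function
$$\tilde m(x,t)=\int_0^xD(x',t)\,dx'-\int_t^TG(0,t')\,dt'$$
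satisfies $\tilde m_x=D$ and $\tilde m_t=G$. Define a coordinate $z$ and a function $m$ by
$$z(x,t)=-\frac1{2\Sigma}\int_0^xJ\,dx',\qquad m(z(x,t),t)=-\frac{e^{b_0}}{2\Sigma}\,\tilde m(x,t).$$
Then $\rho=m_z=e^{b_0}D/J$. With $f=f_1$, integration by parts gives
$$-2\Sigma z_t=\Big[\frac{f_xf_t}J\Big]_0^x-\int_0^x\Big(\frac{f_x}J\Big)_xf_t\,dx'=o(1),$$
because $f_t$ and $f_{xx}$ are bounded and $f_x=o(1)$. So (15) becomes
$$m_t=\rho\,(\log\rho+b+o(1)).$$
Thus (12) holds on a small rectangle, with $\kappa=q\log2+\frac1{30}$. Since $e^{1/5}<81/64$,
$$\lambda^3=\frac{64^{q+1}e^{1/5}}{27}<\frac{81^{q+1}}{27}=3^{4q+1}\le3^k .$$

*Step 3: the order of contact.* Suppose that $\partial_x^nD(0,T)\ne0$ for some $n\le k-1$, and take the least such $n$. Since $D\ge0$ and $D(0,T)=0$, the number $n\ge2$ is even and this derivative is positive. From $\partial_z=-2\Sigma J^{-1}\partial_x$ we get
$$\partial_z^n\rho=e^{b_0}(2\Sigma)^nJ^{-n-1}\partial_x^nD+\sum_{i<n}O(1)\,\partial_x^iD .$$
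The coefficients are bounded because they involve at most $n+1\le k$ derivatives of $f_1$. The sum tends to $0$ as $(z,t)\to(0,T^-)$. This contradicts Lemma 6, with $n!\,a=e^{b_0}(2\Sigma)^n\partial_x^nD(0,T)$.

Hence $D(x,T)=O(|x|^k)$. By Lemma 7, $\rho(z,T)=0$ for small $z\le0$. Equivalently, $D(x,T)=0$ for small $x\ge0$. ∎

**Proof of Theorem 2(b).** Suppose that there are contact points and that none is mixed. By part (a), $\Sigma\ne0$ at each of them. Multiplicities are bounded, since the limit curves are finite unions of embedded arcs. Choose a contact point of maximal multiplicity $N$.

Let $\Gamma_1,\dots,\Gamma_N:\mathbb R\to\mathbb R^2$ be the periodic unit-speed parametrizations of the limit curves that start at its $N$ preimages. Orient them all in the common direction for which $\Sigma>0$. If $\Gamma_j$ runs along the curve with index $i_j$, then
$$\Sigma=\sum_j\pm\theta_{i_j},\tag{16}$$
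with the plus sign exactly when $\Gamma_j$ has the orientation of $\gamma_{i_j}$.

Let $s^*$ be the supremum of those $s$ for which all the $\Gamma_j$ agree on $[0,s]$. By Proposition 8, $s^*>0$. Suppose that $s^*<\infty$.

The $N$ parameter points reached at $s^*$ are still distinct. Indeed, two points moving in the same direction along one curve keep their parameter distance. Two moving in opposite directions cannot coincide at $s^*$, because the vectors $\Gamma_j'(s^*)$ are equal. By maximality of $N$, these are all the preimages of $\Gamma_1(s^*)$.

The jump at this point, relative to the direction $\Gamma_1'(s^*)$, is again given by (16), so it is positive. Proposition 8 extends the coincidence beyond $s^*$, a contradiction. Thus $s^*=\infty$, and by periodicity $\Gamma_1=\Gamma_2$ on $\mathbb R$.

Integrating (1) in $\xi$ shows that each area $|\Omega_i(t)|$ is constant. The winding number of the $i$th limit curve is the almost everywhere limit of $\mathbf 1_{\Omega_i(t)}$. It therefore takes only the values $0$ and $1$, and it takes the value $1$ somewhere. In particular, no limit curve is a multiple cover of a closed curve.

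Suppose first that $i_1=i_2$. Then an arclength parametrization $\gamma$ of this limit curve satisfies $\gamma(s_1+s)=\gamma(s_2\pm s)$ for all $s$, with distinct parameter points $s_1,s_2$. The plus sign makes $\gamma$ a multiple cover. The minus sign gives $\gamma'((s_1+s_2)/2)=0$. Both are impossible.

Suppose now that $i_1\ne i_2$. The two winding numbers agree up to sign and are nonnegative, so they are equal. Hence $|\Omega_{i_1}(t)\,\triangle\,\Omega_{i_2}(t)|\to0$. But these domains are either disjoint or strictly nested, and their areas are constant. So the area of their symmetric difference is bounded below by a positive constant. This contradiction proves Theorem 2(b), and with it Theorem 1. ∎

## 6. The case $\alpha<1/2$: proof of Theorem 3

Put $\beta=1-2\alpha\in(0,1)$ and $l=\lceil1/\beta\rceil$, so that $k=2l+5$. The flux $G$ will turn out to contain fractional powers of the gaps, while the time evolution forces it to be smooth. The next lemma exploits this.

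**Lemma 9.** *Suppose that $g_j\ge0$, $a_j$ $(1\le j\le n)$ and*
$$H=\sum_{j=1}^na_jg_j^{1+\beta}$$
*all have norm at most $B$ in $C^{l+1}[-\delta,\delta]$. Then $|H'(0)|\le C\max_jg_j(0)$, where $C=C(\beta,n,B,\delta)$.*

*Proof.* If all $g_j(0)=0$, then $H'(0)=0$. So if the lemma fails, there is a sequence of examples with
$$r^l:=\max_jg_j(0)>0,\qquad|H'(0)|/r^l\to\infty .$$
In particular $r\to0$. We suppress the sequence index and pass to subsequences freely.

Let $P_j$, $A_j$ and $\Pi$ be the Taylor polynomials of degree $l$, in the variable $z$, of $g_j(rz)$, $a_j(rz)$ and $H(rz)$. The remainders are $O(r^{l+1})$ on $[-1,1]$. Write $\|\cdot\|$ for the supremum norm on this interval.

We may assume that each index $j$ is either *small*, meaning $\|P_j\|=O(r^l)$, or *large*, meaning $\|P_j\|/r^l\to\infty$. Since $l\beta\ge1$, a small index contributes $O(r^{l+1})$ to $H(rz)$.

For a large index we may assume that $p_j=P_j/\|P_j\|$ converges to a polynomial $p_j^*\ne0$, which is nonnegative on $[-1,1]$. The coefficients of $1$ and of $z^l$ in $P_j$ are $O(r^l)$. So $p_j^*$ vanishes at $0$ to an order $n_j$ with $1\le n_j\le l-1<1/\beta$. In particular,
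$$\mu_j:=e^{2\pi\sqrt{-1}\,n_j\beta}\ne1 .$$

Choose $\varepsilon\in(0,1/2)$ so that no $p^*_j$ has a complex zero with $0<|z|\le2\varepsilon$. Far enough along the sequence, each $p_j$ is positive on $I=[\varepsilon,2\varepsilon]$ and is bounded away from zero on the annulus $\varepsilon\le|z|\le2\varepsilon$. By Rouché's theorem it has exactly $n_j$ zeros in $|z|<\varepsilon$.

The polynomials $B_j=\|P_j\|^\beta A_jP_j$ have degree at most $2l$ and bounded coefficients, and
$$F:=\Pi-\sum_{j\ \rm large}B_j\,p_j^\beta=O(r^{l+1})\quad\text{on }I.\tag{17}$$

We claim that $F$ satisfies an equation
$$F^{(\nu)}=\sum_{i<\nu}d_i(z)F^{(i)},\tag{18}$$
where $\nu$ is fixed and the $d_i$ are holomorphic and uniformly bounded on the annulus.

To see this, regard $z$ and the coefficients of $\Pi$, $B_j$ and $p_j$ as indeterminates. Let $\mathcal R$ be the complex polynomial ring in them, with $1/\prod_jp_j$ adjoined. This ring is Noetherian. On tuples of elements of $\mathcal R$ define
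$$\partial\big(e_0,(e_j)_j\big)=\big(e_0',\,(e_j'+\beta e_jp_j'/p_j)_j\big).$$
This represents differentiation of $e_0+\sum_je_jp_j^\beta$ in $z$. Let $e=(\Pi,(-B_j)_j)$. The submodules generated by $e,\dots,\partial^ie$ form an increasing chain, which stabilizes. So $\partial^\nu e=\sum_{i<\nu}d_i\partial^ie$ for some $\nu$ and some $d_i\in\mathcal R$. Substituting the actual coefficients, which are bounded, proves the claim.

Combine (17) and (18) with the interpolation inequality
$$\sum_{i<\nu}\sup_I|F^{(i)}|\le\epsilon\sup_I|F^{(\nu)}|+C_\epsilon\sup_I|F| .$$
Taking $\epsilon$ small shows that $F^{(i)}=O(r^{l+1})$ on $I$ for all $i<\nu$.

Now continue $F$ analytically $h$ times around $|z|=\varepsilon$, where $0\le h\le n$, and then along $I$. The result is
$$F_h=\Pi-\sum_{j\ \rm large}\mu_j^hB_j\,p_j^\beta .$$
Gronwall's inequality for (18) along this path gives $F_h=O(r^{l+1})$ on $I$.

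Write $\prod_{j\ \rm large}\frac{Z-\mu_j}{1-\mu_j}=\sum_hw_hZ^h$. Then $\Pi=\sum_hw_hF_h=O(r^{l+1})$ on $I$. Since $\Pi$ has degree at most $l$, it follows that $r|H'(0)|=|\Pi'(0)|=O(r^{l+1})$. This is a contradiction. ∎

Assume (H$_k$), suppose that there is a contact point, and use the notation of Section 2. Call a function *regular* if it is bounded in $C^{l+1}$ in the space variables on a fixed neighborhood of the origin, uniformly for $t<T$ near $T$.

**Lemma 10.** *We have $I_j=S_j+a_j|y-f_j(x,t)|^\beta$, with $S_j$ and $a_j$ regular.*

*Proof.* Write $f=f_j(\cdot,t)$ and $\Phi(x',X)=|X-(x',f(x'))|^2$. All bounds below are uniform in $t$. For small $x'$ and $X$, and $t$ near $T$, the derivative $\partial_{x'}^2\Phi$ is close to $2$. So $\Phi(\cdot,X)$ has a unique minimum point $x_*(X)$ near $0$, of class $C^{k-1}$.

The signed distance $d(X)$ to the graph is also $C^{k-1}$. It factors as $d=E\cdot(y-f(x))$, with $E\in C^{k-2}$ close to $1$. By Taylor's formula, $\Phi=d^2+\zeta^2$, where
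$$\zeta=(x'-x_*)\Big(\int_0^1(1-s)\,\partial_{x'}^2\Phi\big(x_*+s(x'-x_*),X\big)\,ds\Big)^{1/2}.$$
The substitution $x'\mapsto\zeta$ is $C^{k-2}$ jointly with $X$, and its derivative is close to $1$. So, for a small fixed $\delta$ and $X$ near $0$,
$$I_j=\text{regular}+\int_{-\delta}^\delta g(\zeta,X)(d^2+\zeta^2)^{-\alpha}d\zeta,\qquad g\in C^{k-3}=C^{2l+2}.$$

Expand $g=\sum_{i\le l}g_i(X)\zeta^i+\zeta^{l+1}\tilde g(\zeta,X)$, with $g_i,\tilde g\in C^{l+1}$. The $X$-derivatives of $(d^2+\zeta^2)^{-\alpha}$ of order at most $l+1$ are $O(|\zeta|^{-2\alpha-l-1})$. Since $2\alpha<1$, the remainder contributes a regular function.

The odd powers of $\zeta$ contribute zero. For even $i$ and $|d|<\delta/4$, split the integral at $\zeta=2|d|$. Rescale the inner part and use the binomial series in the outer part. This gives
$$\int_0^\delta\frac{\zeta^i\,d\zeta}{(d^2+\zeta^2)^{\alpha}}=C_i\,d^i|d|^\beta+\sum_{h\ge0}\binom{-\alpha}h\frac{\delta^{i+\beta-2h}}{i+\beta-2h}\,d^{2h}.$$
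The series is analytic in $d$, and $|d|^\beta=E^\beta|y-f(x)|^\beta$. The lemma follows. ∎

**Lemma 11.** *The flux $G$ is regular.*

*Proof.* Since $\alpha<1/2$, $\nabla K$ is locally integrable, so $\psi$ is uniformly Lipschitz in space. By Lemma 4, $\theta(t)-\theta(t')$ is supported within distance $C|t-t'|$ of $\Gamma(t)$. The latter is a union of boundedly many Lipschitz graphs, and $|x|^{-2\alpha}$ is locally integrable on the line. So $\psi$ is also uniformly Lipschitz in time. Hence $G$ is uniformly Lipschitz in time.

Let $G^\tau=\tau^{-1}\int_{t-\tau}^tG\,dt'$. Then $\|G^\tau-G(t)\|_\infty\le C\tau$. By (4),
$$\partial_xG^\tau=\frac{D(t)-D(t-\tau)}\tau,$$
so $\|G^\tau\|_{C^{k+1}}\le C/\tau$. Interpolation gives
$$\|G^\tau-G^{\tau/2}\|_{C^{l+1}}\le C\tau^{1-2(l+1)/(k+1)}.$$
The exponent is positive. Summing over $\tau=2^{-i}\tau_0$, with $\tau_0$ small and fixed, proves the lemma. ∎

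**Proof of Theorem 3.** Insert Lemma 10 into (5) and integrate from $f_1$ to $f_N$. This gives
$$G=VD+H,\qquad H=\sum_j\Big(a_j^+(f_N-f_j)^{1+\beta}+a_j^-(f_j-f_1)^{1+\beta}\Big),$$
where
$$V=\int_0^1\Big(S+\sum_j\sigma_jS_j\Big)(x,f_1+sD)\,ds,\qquad a_j^+=\sigma_j\int_0^1a_j\big(x,f_j+s(f_N-f_j)\big)s^\beta ds,$$
and $a_j^-$ is defined like $a_j^+$, with $f_1$ in place of $f_N$.

The functions $V$ and $a_j^\pm$ are regular. By Lemma 11, so is $H=G-VD$. Each gap appearing in $H$ lies between $0$ and $D$. Lemma 9, applied about each point near the origin, therefore gives $|H_x|\le CD$. By (4),
$$|D_t|\le C(D+|D_x|)$$
on some rectangle $[-\delta,\delta]\times[t_1,T)$.

On this rectangle, $W=-D_tD_x/(D^2+D_x^2)$ is continuous and bounded, and
$$|D_t+WD_x|=\frac{|D_t|\,D^2}{D^2+D_x^2}\le CD .$$
Increase $t_1$ so that $(T-t_1)\sup|W|<\delta$. Following $\dot x=W$ backward from $(0,t)$ gives
$$D(0,t)\ge e^{-C(T-t_1)}\min_{|x|\le\delta}D(x,t_1)>0\qquad(t_1\le t<T).$$
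The lower bound does not depend on $t$. This contradicts $D(0,T)=0$. ∎
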